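\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}.\quad}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Sharpness and critical behaviour of percolation\\ in generalized Sierpi\'nski carpet lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}\quad Every planar Sierpi\'nski carpet lattice in Kumagai's class is shown to have a single critical probability and a sharp transition, with no hypothesis on crossing probabilities. Higuchi and Wu \cite{HW} proved this for the standard carpet. For a subclass containing that carpet, we strengthen their continuity theorem to power law bounds. Some other carpets have an infinite cluster at the critical point, and in each dimension $d\ge3$ there is a carpet with two different critical probabilities.

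\section{Introduction}

Fix an integer $L\ge3$ and a set $T\subset\{0,\dots,L-1\}^2$. We identify $t\in T$ with the square $t+[0,1]^2$ and assume the following.
\begin{description}
\item[{\rm(T1)}] $T$ is invariant under the symmetries of $[0,L]^2$.
\item[{\rm(T2)}] $T$ contains all the unit squares along the boundary of $[0,L]^2$.
\end{description}
Put $K_0=[0,1]^2$ and $K_{n+1}=\bigcup_{t\in T}(K_n+L^nt)$, and let $G_n$ be the subgraph of $\Z^2$ induced on $K_n\cap\Z^2$. The carpet lattice in the quadrant is $G=\bigcup_nG_n$. The full carpet lattice $S$ is the union of the four images of $G$ under the reflections in the axes, and $S^*$ is its planar dual. We call $T$ the {\it frame} of size $L$ if it contains only the squares required by (T2). The standard carpet is the frame of size $3$.

Under $P_p$, edges are open independently with probability $p$. For a graph $H$, let $p_c(H)$ be the infimum of the $p$ for which $H$ has an infinite open cluster with positive probability. Let $\theta_G(p)$ and $\theta_S(p)$ be the probabilities that the cluster of the origin in $G$ and in $S$ is infinite. They are positive whenever an infinite cluster exists, since $S$ contains the axes and the boundaries of the squares $[-L^n,L^n]^2$. Distances are taken in the maximum norm, and we put
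$$
\rho_p(r)=\sup_{x\in S}P_p[\,x\hbox{ is connected in $S$ to a point at distance }r\,].
$$

\begin{theorem}\label{t1}
Let $T$ satisfy {\rm(T1)} and {\rm(T2)}.
\begin{description}
\item[{\rm(1)}] $p_c(S)=p_c(G)=1-p_c(S^*)$. We denote this number by $p_c$.
\item[{\rm(2)}] For $p<p_c$, $\rho_p(r)$ decays exponentially in $r$.
\item[{\rm(3)}] For $p>p_c$, $S$ has a.s.\ exactly one infinite open cluster.
\end{description}
\end{theorem}

\begin{remark}{\rm
These lattices were studied by Kumagai \cite{K}, who also assumed that the carpet is connected. See Shinoda \cite{Sh} for the existence of a phase transition in other carpets. As recalled in \cite{HW}, Kumagai proved uniqueness of the critical probability under the hypothesis that, for all $p$,
\begin{equation}\label{kum}
\limsup_n h_n(3L,1)<1\iff\limsup_n h_n(3L,2)<1 .
\end{equation}
Here $h_n(k,\ell)$ is the probability of an open left-right crossing of an array of copies of $G_n$ with $k$ columns and $\ell$ rows. For the standard carpet, Higuchi and Wu \cite{HW} proved the equalities in (1), exponential decay of the two-point function below $p_c$, statement (3), and $\theta_S(p_c)=0$. They left open whether (\ref{kum}) holds there. Their recursion for the crossing probability of $G_n$ uses the fact that a single square separates two corner squares of $T$, and it does not apply to frames of size $L\ge4$.}
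\end{remark}

The behaviour at $p_c$ depends on $T$. Let $\mathcal I\subset[0,L]^2$ be the union of the left side, the right side, and all unit segments which are a common side of two squares of $T$. Let $\mathcal I_\ell$ and $\mathcal I_r$ be the connected components of $\mathcal I$ containing the left and the right side. We say that $T$ has
\begin{description}
\item[{\it type} {\rm0}] if $\mathcal I_\ell=\mathcal I_r$;
\item[{\it type} {\rm1}] if $\mathcal I_\ell\ne\mathcal I_r$ and some square of $T$ has one side in $\mathcal I_\ell$ and one in $\mathcal I_r$;
\item[{\it type} {\rm2}] otherwise.
\end{description}
The standard carpet has type 1, and the frames of size $L\ge4$ have type 2. Below, $c$ and $C$ are positive constants which may depend on $T$ and may change from line to line.

\begin{theorem}\label{t2}
\begin{description}
\item[{\rm(1)}] For every $T$, the $P_{p_c}$-probability that the origin is connected in $G$ to distance $r$ is at most $Cr^{-c}$, and $\theta_G(p)\le C(p-p_c)^c$ for $p\ge p_c$.
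\item[{\rm(2)}] If $T$ has type $0$ or $1$, then
$$\rho_{p_c}(r)\le Cr^{-c},\qquad\theta_S(p)\le C(p-p_c)^c\quad(p\ge p_c).$$
If $T$ has type $1$, then for all $k,\ell\ge2$ the critical crossing probabilities $h_n(k,\ell)$ are bounded away from $0$ and $1$ uniformly in $n$, and {\rm(\ref{kum})} holds for all $p$.
\item[{\rm(3)}] If $T$ is a frame of size $L\ge10^5$, then $\theta_S(p_c)>0$, and {\rm(\ref{kum})} fails at $p_c$.
\end{description}
\end{theorem}

Thus for a large frame no quadrant percolates at $p_c$, while the union of the four quadrants does.

The graphs $G$ and $S$ are defined in the same way for $T\subset\{0,\dots,L-1\}^d$, with $S$ a union of $2^d$ orthants. The restriction to the plane in Theorem \ref{t1} is necessary.

\begin{theorem}\label{t3}
For each $d\ge3$ there is a face-connected $T$, invariant under the symmetries of the cube and containing all unit cubes along its edges, such that
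$$p_c(S)<p_c(G)<1 .$$
For $p$ strictly between these two critical values, the supremum over $x$ of the probability that $x$ is connected in $G$ to distance $r$ does not tend to $0$.
\end{theorem}

\begin{remark}{\rm
Lemma \ref{contact} is a recursive form of the branching argument of \cite{HW}, and Lemma \ref{neck} extends their recursion for crossings. The treatment of type 2, the estimates at $p_c$ and the two counterexamples require further arguments. Subgraphs of $\Z^2$ which percolate at criticality are known among logarithmic wedges \cite{CC}, which are not self-similar. The recent continuity theorems for quasi-transitive graphs \cite{O} and for hierarchical lattices \cite{ABMT} do not cover carpet lattices. We do not determine which sets $T$ of type 2 have $\theta_S(p_c)>0$, and Theorem \ref{t3} makes no claim about the standard Menger sponge.}
\end{remark}

\section{Crossings of blocks}

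For $n\ge1$, an {\it $n$-cell} is a translate of $G_n$ by a vector of $L^n\Z^2$. Let $H_n$ be the union of all $n$-cells, so that $S\subset H_{n+1}\subset H_n$. The graph $H_n$ is invariant under the symmetries of $L^n\Z^2$. A $k\times\ell$ {\it block of level $n$} is a rectangular array of $k\times\ell$ $n$-cells. By (T2), the $n$-cells along a side of an $(n+1)$-cell form an $L\times1$ block. We use this repeatedly.

When we work in a subgraph of $\Z^2$, edges outside it count as closed. A {\it dual path} is a path in $\Z^2+(\frac12,\frac12)$ which crosses only closed edges, and a dual crossing of a rectangle is cut off at the two sides which it joins. By duality, a $k\times\ell$ block has a dual left-right crossing with probability $h_n^*(k,\ell)=1-h_n(\ell,k)$. We abbreviate
$$a_n=h_n(2,2),\qquad b_n=h_n(1,1),\qquad x_n=1-h_n(2,1).$$
Put $g(t)=1-\sqrt{1-t}$, so that $t/2\le g(t)\le t$. If two increasing events have equal probabilities and their union has probability at least $t$, then by the FKG inequality each has probability at least $g(t)$. This is the square root trick.

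\begin{lemma}\label{rsw}
For every $p$ and $k\ge1$ the following hold.
\begin{description}
\item[{\rm(1)}] $h_n(k,2)\ge g(a_n)^{4k}$ and $h_n^*(k,2)\ge g(1-a_n)^{4k}$.
\item[{\rm(2)}] $h_n(k,1)\ge\bigl[g(b_n)\,g(h_{n-1}(L,2))\bigr]^{10k}$ for $n\ge2$.
\item[{\rm(3)}] $1-h_n(k,1)\le2kx_n$ and $1-h_n(2k,2)\le2k(1-h_n(4,2))$.
\end{description}
\end{lemma}

\pf{Proof} Consider independent edges in the strip $\mathbb R\times[0,\lambda]$, with a law invariant under the reflections in $\{x=0\}$ and $\{y=\lambda/2\}$. Let $\mathsf h(u,v)$ and $\mathsf v(u,v)$ be the probabilities of a horizontal and of a vertical crossing of $[u,v]\times[0,\lambda]$. For integers $0<w<u$,
\begin{equation}\label{russo}
\mathsf h(-u,w)\ge g(\mathsf h(-u,0))\,g(\mathsf v(-w,w))\,g(\mathsf h(-w,w)).
\end{equation}
This is Russo's inequality (\cite{R}, \cite[Section 11.7]{G}; compare \cite[Lemma 2.1]{HW}). We recall the argument to show that no other symmetry is needed. It applies equally to dual crossings.

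Put $B=[-w,w]\times[0,\lambda]$. For a horizontal crossing $\pi$ of $[-u,0]\times[0,\lambda]$, let $\bar\pi$ be its part after the last visit to $\{x=-w\}$, and let $y(\pi)$ be the height of that visit. The lowest open crossing $\gamma$ minimizes $y(\pi)$ among open crossings. Indeed, if $y(\pi)<y(\gamma)$, then $\bar\pi$ must meet $\bar\gamma$, and just before the first meeting it lies strictly below $\gamma$. So $y(\gamma)\le\lambda/2$ with probability at least $g(\mathsf h(-u,0))$.

Let $U(\pi)$ be the part of $B$ on or above $\bar\pi$ and its mirror image. Let $M(\pi)$ be the event that an open path in $U(\pi)$ joins the top of $B$ to $\bar\pi$. The square root trick gives $P[M(\pi)]\ge g(\mathsf v(-w,w))$. Edges of $U(\pi)$ below $\pi$ lie in pockets cut off from $U(\pi)$ by earlier arcs of $\pi$, and a path entering a pocket can follow the bounding arc instead. Therefore
$$P[M(\pi)\mid\gamma=\pi]=P[M(\pi)\mid\pi\hbox{ is open}]\ge P[M(\pi)].$$
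Hence the increasing event that $M(\pi)$ occurs for some open $\pi$ with $y(\pi)\le\lambda/2$ has probability at least the product of the first two factors in (\ref{russo}). On this event, a horizontal crossing of $B$ starting at height at least $\lambda/2$ is connected to $\pi$. The square root trick and the FKG inequality now give (\ref{russo}).

(1) Take $\lambda=u=2L^n$ and $w=L^n$ to get $h_n(3,2)\ge g(a_n)^3$. Then join crossings of consecutive $3\times2$ blocks by vertical crossings of their $2\times2$ overlaps. The dual case is the same.

(2) Take $\lambda=u=L^n$ and $w=L^{n-1}$, so that $B$ is a $2\times L$ block of level $n-1$. Both of its crossing probabilities are at least $h_{n-1}(L,2)$. A vertical crossing of $B$ joins the crossing in (\ref{russo}) to a crossing of the reflected rectangle, so $h_n(2,1)\ge[g(b_n)g(h_{n-1}(L,2))]^5$. Joining $2\times1$ blocks through their $1\times1$ overlaps gives $h_n(k,1)\ge h_n(2,1)^{2k}$.

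(3) Apply the union bound to the last construction, and to its analogue for $4\times2$ blocks with $2\times2$ overlaps.
\eop

We compare the critical probabilities with two auxiliary thresholds:
\begin{align*}
p_-&=\sup\{p:\rho_p\hbox{ decays exponentially}\},\\
p_+&=\inf\{p:x_n<1/(32L^2)\hbox{ for some }n\ge1\}.
\end{align*}
Clearly $0<p_-\le p_c(S)\le p_c(G)$ and $p_+<1$.

\begin{lemma}\label{crit}
\begin{description}
\item[{\rm(1)}] If $p>p_+$, then $x_n\to0$ and $\theta_G(p)>0$. Thus $p_c(G)\le p_+$.
\item[{\rm(2)}] There is $\delta>0$ such that $b_n\le1-\delta$ for all $n\ge1$ and $p\le p_+$.
\end{description}
\end{lemma}

\pf{Proof} (1) We use the scaling argument of \cite{ACCFR}, as in \cite{HW}. A $2\times1$ block of level $n+1$ contains two disjoint $2L\times1$ blocks of level $n$, along its top and its bottom. Hence $x_{n+1}\le(4Lx_n)^2$, and $\sum x_n<\infty$ for $p>p_+$. So a.s., for all large $n$, the rectangle $[0,L^{n+1}]\times[0,L^n]$ and its reflection in the diagonal are crossed lengthwise. These crossings contain an infinite open path of $G$.

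(2) By continuity in $p$, we have $x_n\ge1/(32L^2)$ for all $n$ and all $p\le p_+$. For $n\ge2$, the inclusion $H_n\subset H_{n-1}$ gives
$$1-b_n\ge h^*_{n-1}(L,2)\ge g(1-a_{n-1})^{4L}.$$
If $b_n$ were close to $1$, then $a_{n-1}$ would be too, and Lemma \ref{rsw} (1), (2) would give $x_n<1/(32L^2)$. The case $n=1$ follows from $p_+<1$.
\eop

The constant $\delta$ is fixed from now on.

\begin{lemma}\label{two}
\begin{description}
\item[{\rm(1)}] $\rho_p(5L^n)^2\le\prod_{k=1}^n\bigl(1-g(1-a_k)^{128}\bigr)$.
\item[{\rm(2)}] If $p>p_-$, then $a_n\to1$.
\item[{\rm(3)}] At $p=p_c(S)$ we have $\inf_na_n>0$.
\end{description}
\end{lemma}

\pf{Proof} (1) Given $x$, choose $v\in L^k\Z^2$ within distance $L^k/2$ of $x$. The annulus $v+L^k([-4,4]^2\setminus(-2,2)^2)$ contains a dual circuit around $x$ in $H_k$, and hence in $S$, with probability at least $h_k^*(8,2)^4\ge g(1-a_k)^{128}$. The annuli with $k$ of equal parity are disjoint. Multiply the bounds obtained from the two parities.

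(2) For a finite $W\ni x$, put $\varphi_q(W,x)=q\sum P_q[x\leftrightarrow y\hbox{ in }W]$, where the sum is over the edges $\{y,z\}$ of $S$ with $y\in W$ and $z\notin W$. We use the two steps of the argument of Duminil-Copin and Tassion \cite{DT}. Neither uses any symmetry of the graph. First, if $\sup_x\varphi_q(W_x,x)<1$ for some sets $W_x$ of bounded diameter, then $\rho_q$ decays exponentially, by iteration of the BK inequality. Second, for a finite $\Lambda\ni x$,
\begin{equation}\label{dct}
\frac d{dq}P_q[x\leftrightarrow\Lambda^c]\ge\frac{1-P_q[x\leftrightarrow\Lambda^c]}{q(1-q)}\,\min_{x\in W\subset\Lambda}\varphi_q(W,x),
\end{equation}
by Russo's formula and conditioning on the set of vertices not connected to $\Lambda^c$.

Fix $q\in(p_-,p)$ and $r\ge1$. On sets of diameter at most $2r$, $\varphi_q$ takes finitely many values. By the first step, there is therefore an $x$ such that $\varphi_q(W,x)\ge1$ whenever $x\in W\subset x+[-r,r]^2$. Integrating (\ref{dct}) from $q$ to $p$ gives $\rho_p(r)\ge p-q$. As $r$ is arbitrary, (1) implies $a_n\to1$.

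(3) Call $v\in L^n\Z^2$ bad if its annulus in (1) has no dual circuit around $v$. An infinite open path in $S$ produces an infinite $*$-connected set of bad points. Badness has a fixed range of dependence in units of $L^n$, and its probability is at most $1-g(1-a_n)^{128}$. By counting paths, there is an absolute constant $a>0$ such that $S$ does not percolate if $a_n<a$ for some $n$. This condition is open in $p$, so it fails at $p_c(S)$.
\eop

The main step is to pass from $2\times2$ blocks to single cells. The following lemma, proved in the next section, does this.

\begin{lemma}\label{key}
Let $0<p<1$ and assume that $a_n\to1$.
\begin{description}
\item[{\rm(1)}] If $T$ has type $0$ or $1$, then $b_n\to1$.
\item[{\rm(2)}] If $T$ has type $2$, then $b_n\ge1/(8L^4)$ for all $n$.
\end{description}
\end{lemma}

\section{Connections along the sides of cells}

If $a_n\to1$, then an open path is likely to run along the common side of any two large cells. We first show that the paths along two perpendicular sides are likely to be connected. This joins up each component of $\mathcal I$, and it settles types 0 and 1. For type 2 we argue in the opposite direction: if one $b_n$ is small, then $\sum b_n<\infty$, and dual paths at all scales combine to cut a $2\times2$ block.

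Let $n\ge2$ and let $s$ be a side of an $n$-cell. Let $R(s)$ be the block of $L\times2$ cells of level $n-1$ whose long axis is $s$. It is contained in the two $n$-cells which share $s$. We call $s$ {\it good} if $R(s)$ has open crossings in both directions. All of these crossings then belong to one open cluster of $R(s)$, the {\it core} of $s$.

For perpendicular sides $s,s'$ with a common endpoint, let $C(s,s')$ be the event that both are good and their cores are connected in $R(s)\cup R(s')$. It is increasing, and we denote its probability by $t_n$. Put
$$f(t)=2t-t^2,\qquad\eta_n=\min_{n-3\le k<n}h_k(L^3,2)^8 .$$

\begin{lemma}\label{contact}
For $n\ge4$ we have $t_n\ge\eta_nf(t_{n-2})$.
\end{lemma}

\pf{Proof} Write $w=L^{n-1}$, $u=L^{n-2}$ and $v=L^{n-3}$. A prime denotes reflection in the diagonal. Take $s=[0,L^n]\times\{0\}$ and put
\begin{align*}
s_1&=[0,u]\times\{0\},&R_1&=[0,L^n]\times[-v,v],\\
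s_2&=\{w\}\times[w-u,w],&R_2&=[w-v,w+v]\times[-w,w].
\end{align*}
The long axes of $R_1$ and $R_2$ lie on sides of $(n-1)$-cells. So by (T2), both are blocks of level $n-3$ contained in $R(s)$, of width $2$ and length at most $L^3$. The segments $s_i,s_i'$ are perpendicular sides of an $(n-2)$-cell, and $R(s_i)\subset R_i$.

Let $E$ be the event that $s$ and $s'$ are good and that $R_1,R_2,R_1',R_2'$ are crossed lengthwise. The FKG inequality gives $P_p[E]\ge\eta_n$. A lengthwise crossing of $R_i$ is a crossing of $R(s)$, and it contains a lengthwise crossing of $R(s_i)$. The same holds with primes. Hence
$$E\cap\bigl(C(s_1,s_1')\cup C(s_2,s_2')\bigr)\subset C(s,s').$$
The two events in the union are determined in $(-\infty,u]^2$ and in $[w-u,\infty)^2$, so they are independent. Their union has probability $f(t_{n-2})$, and we apply the FKG inequality once more.
\eop

For $n\ge2$, let $\beta_n$ be the probability of an open left-right crossing in $H_n$ of
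\begin{equation}\label{ext}
[-L^{n-1},L^n+L^{n-1}]\times[0,L^n].
\end{equation}
Then $h_n(3,1)\le\beta_n\le b_n$. Put $J=4(L+1)^2$. In the next two proofs we use $L^n$ as the unit of length, so that the squares of $T$ are the $n$-cells of $G_{n+1}$.

\begin{lemma}\label{neck}
Let $n\ge2$. For type $0$ we have $\beta_{n+1}\ge t_n^J$. For type $1$ we have $\beta_{n+1}\ge t_n^Jf(\beta_n)$.
\end{lemma}

\pf{Proof} Consider the unit segments of $\mathcal I$, together with $[-1,0]\times\{1\}$ and $[L,L+1]\times\{1\}$. Each is a common side of two $n$-cells of $H_{n+1}$ inside $[-1,L+1]\times[0,L]$. Let $E$ be the event that $C(s,s')$ occurs for all perpendicular pairs of these segments with a common endpoint. Then $P_p[E]\ge t_n^J$.

Where two collinear segments of this family meet, a perpendicular one also ends. So on $E$ the cores of all segments of $\mathcal I_\ell$ are connected to each other and to $\{x=-1\}$. Likewise, the cores along $\mathcal I_r$ are connected to each other and to $\{x=L+1\}$. This proves the claim for type 0.

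For type 1, let $Q\in T$ have a side in $\mathcal I_\ell$ and a side in $\mathcal I_r$. These sides are opposite, and the other two are not in $\mathcal I$. The image $Q'$ of $Q$ under the half turn about the centre of $[0,L]^2$ has the same property. If $Q$ met $Q'$, it would contain the centre by convexity. By (T1) it would then have two perpendicular sides in $\mathcal I$, which is impossible. So $Q$ and $Q'$ are at distance at least $1$.

Extend each of $Q,Q'$ by $1/L$ across its two sides in $\mathcal I$. This gives two disjoint copies of (\ref{ext}). With probability $f(\beta_n)$ at least one is crossed lengthwise. Such a crossing traverses $R(s)$ widthwise for each of the two sides $s$, so on $E$ it joins their cores. The FKG inequality completes the proof.
\eop

We say that a cell is {\it crossed} if it contains an open path between two opposite sides. Put $y_n=h_n^*(2,1)$, so that $y_n\le1-a_n$.

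\begin{lemma}\label{pinch}
Let $T$ have type $1$ or $2$, and let $n\ge1$.
\begin{description}
\item[{\rm(1)}] If $G_{n+1}$ is crossed, then one of its $n$-cells other than $G_n$ is crossed. In particular $b_{n+1}\le2L^2b_n$.
\item[{\rm(2)}] For type $2$ we have $b_{n+1}\le4L^4b_n^2$.
\item[{\rm(3)}] $y_{n+1}\ge y_n(1-b_n)^{4L^2}$.
\end{description}
\end{lemma}

\pf{Proof} (1) If $Q\in T$ and $z\in Q\cap\mathcal I$, then $z$ lies on a side of $Q$ contained in $\mathcal I$. The only case to check is that $z$ is an endpoint of a common side of two other squares, and then one of these shares a side through $z$ with $Q$.

By symmetry we may assume that $G_{n+1}$ is crossed from left to right. Take an open self-avoiding path from $\mathcal I_\ell$ to $\mathcal I_r$ which meets these sets only at its ends. Let $z$ be its first vertex and $Q$ a cell containing its first edge. Then $z$ lies on a side $s\subset\mathcal I_\ell$ of $Q$. Let $z'$ be the first later vertex which lies in $\mathcal I$ or in a cell other than $Q$. The path stays in $Q$ until $z'$, and $z'\notin\mathcal I_\ell$.

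If $z'\in\mathcal I$, then $z'$ lies on a side of $Q$ disjoint from $s$. Otherwise $z'$ is a corner of $Q$ not on $s$. In both cases $z'$ is on the side opposite to $s$, so $Q$ is crossed. Finally $Q\ne G_n$, because the left, top and right sides of $G_n$ all lie in $\mathcal I_\ell$.

(2) The same argument from the other end of the path gives a crossed cell $Q'$ with a side in $\mathcal I_r$. For type 2 we have $Q\ne Q'$. Neither piece of the path has an edge in $\mathcal I$, so the two pieces are edge-disjoint. There are at most $2L^2$ choices of a cell and a direction for each, and the BK inequality gives the claim.

(3) Since $\mathcal I$ does not join the left side of $[0,L]^2$ to the right side, planar duality gives unit squares $Q_0,\dots,Q_m$ leading from the bottom row to the top row, in which consecutive squares share a side not in $\mathcal I$. So no two consecutive squares both belong to $T$. By (T2), $Q_0\in T$, and $Q_1\notin T$ lies directly above $Q_0$.

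Consider the block formed by $G_{n+1}$ and its mirror image in the horizontal axis. Require a vertical dual crossing of the union of $Q_0$ and its mirror image, which has probability $y_n$. Require also dual crossings in both directions of every $Q_i\in T$ with $i\ge1$, and of the mirror images of these cells. By the FKG inequality, all this has probability at least $y_n(1-b_n)^{4L^2}$.

In each of the latter cells the two dual crossings meet, and so they connect all four sides. All edges inside a square not in $T$ are closed, and so are all edges on a common side of two such squares. The required crossings therefore combine into a vertical dual crossing of the whole block.
\eop

We shall use the following elementary inequality. For $0<\kappa<1$ and $0\le t\le1$,
\begin{equation}\label{grow}
\eta\ge1-\kappa/4\quad\Longrightarrow\quad\eta f(t)\ge\min\{(1+\kappa/2)t,\ 1-\kappa\}.
\end{equation}
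For $t\le1-\kappa$ it follows from $f(t)\ge(1+\kappa)t$, and for larger $t$ from the monotonicity of $f$.

\pf{Proof of Lemma \ref{key}} (1) By Lemma \ref{rsw} (1), $\eta_n\to1$. Every $t_n$ is positive, so Lemma \ref{contact} and (\ref{grow}) give $t_n\to1$. In the same way, Lemma \ref{neck} and (\ref{grow}) give $\beta_n\to1$. Hence $b_n\to1$.

(2) Suppose that $b_n<1/(8L^4)$ for some $n$. Lemma \ref{pinch} (2) gives $\sum b_k<\infty$. Since $y_1>0$ and every $b_k<1$, Lemma \ref{pinch} (3) gives $\inf y_k>0$. This contradicts $y_k\le1-a_k\to0$.
\eop

\section{Equality of the critical probabilities}

Let $\pi_n$ be the probability that the origin is connected in $G_n$ to the right or the top side. If $T$ has type 1 or 2 and $p\le p_+$, then
\begin{equation}\label{corner}
\pi_n\le\bigl(1-\delta^{2L^2}\bigr)^{\lfloor n/2\rfloor}.
\end{equation}
Indeed, such a connection crosses $G_{j+1}$ for each $1\le j<n$. By Lemma \ref{pinch} (1), some $j$-cell of $G_{j+1}$ other than $G_j$ is then crossed. By Lemma \ref{crit} (2) and the FKG inequality, this has probability at most $1-\delta^{2L^2}$. These events are independent for odd $j$.

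\begin{lemma}\label{piv}
Let $T$ have type $2$, and suppose that $p_-<p<p_+$. Let $A_n$ be the event that $G_n$ has an open left-right crossing. Then
$$\lim_{n\to\infty}\ \sup_{p\le q\le p_+}\ \max_eP_q[\,e\hbox{ is pivotal for }A_n]=0 .$$
\end{lemma}

\pf{Proof} By Lemmas \ref{two} (2), \ref{key} (2) and \ref{rsw}, there is $c_0>0$ such that $h_k(2L,1)^4\ge c_0$ for all $k$ and all parameters $q\ge p$.

Fix an edge $e$ of $G_n$ and $2\le k<n$. Put $N=L^k$. Let $v$ be a point of $N\Z^2$ nearest to the midpoint of $e$, and put
$$B=v+[-N,N]^2,\qquad B'=v+(1-1/L)(-N,N)^2 .$$
Then $e\subset B'$. In the interior of $B$, the graph $G_n$ consists of some of the four $k$-cells at $v$. Group these cells by adjacency along sides. There is a single group, except when there are exactly two cells and they meet only at $v$. We call this the diagonal case.

The ring $B\setminus B'$ is a union of four rectangles of size $2N\times N/L$. Within the cells present at $v$, each rectangle contains either no $(k-1)$-cell, or a row of $L$ or $2L$ of them. Let $O_k$ be the event that all these rows are crossed lengthwise. Then $P_q[O_k]\ge c_0$. On $O_k$, the crossings within a group form a connected set which meets every path in that group from $B'$ to $\partial B$.

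Suppose that $O_k$ occurs and $e$ is pivotal, and close $e$. There are open paths from the ends of $e$ to the left and the right side of $G_n$, and these sides are not connected. Each of the two paths reaches $\partial B$, unless $v$ lies on the corresponding side of $G_n$. In that case one of the crossings in the ring ends on that side. So if there were a single group, its crossings would connect the two sides of $G_n$.

We are therefore in the diagonal case, and the two paths first reach $\partial B$ through different cells. One of them passes through $v$, and goes on to a far side of the cell which does not contain $e$. The existence of such a path has probability $\pi_k$.

The ring lies at distance between $N/6$ and $3N/2$ from the midpoint of $e$. Hence the events $O_k$ for $k=n-3,n-6,\dots,n-3m$ are independent. For $n\ge3m+2$ we obtain
$$P_q[\,e\hbox{ is pivotal for }A_n]\le(1-c_0)^m+m\,\pi_{n-3m}.$$
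Let $n\to\infty$ using (\ref{corner}), and then let $m\to\infty$.
\eop

\pf{Proof of Theorem \ref{t1}} We know that $p_-\le p_c(S)\le p_c(G)\le p_+$. Suppose that there is $p$ with $p_-<p<p_+$. For types 0 and 1, Lemmas \ref{two} (2) and \ref{key} (1) give $b_n(p)\to1$, contrary to Lemma \ref{crit} (2).

For type 2 we use Talagrand's inequality \cite{T}: for $q$ in a compact subinterval of $(0,1)$ there is a constant $c>0$ such that every increasing event $A$ depending on finitely many edges satisfies
$$\frac d{dq}P_q[A]\ge c\,P_q[A](1-P_q[A])\log\frac1{\max_eP_q[\,e\hbox{ is pivotal for }A]} .$$
On $[p,p_+]$ we have $1/(8L^4)\le b_n\le1-\delta$. So by Lemma \ref{piv} the derivative of $b_n$ tends to infinity uniformly on this interval, which is absurd. Thus for every $T$,
$$p_-=p_c(S)=p_c(G)=p_+,$$
and (2) follows.

For $p>p_c$ we have $h_n(2L,1)\to1$ by Lemmas \ref{crit} (1) and \ref{rsw} (3). Use the four blocks of level $n$ along the boundary of $[-L^{n+1},L^{n+1}]^2$. They show that a.s.\ every bounded set is surrounded by an open circuit of $S$. This proves (3), and it also excludes an infinite closed cluster in $S^*$.

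For $p<p_c$, (2) shows that the probability of an open circuit around $[-r,r]^2$ tends to $0$ as $r\to\infty$. So an infinite dual path exists. All faces of $S$ are bounded, so this path gives an infinite closed cluster in $S^*$. Hence $p_c(S^*)=1-p_c$.
\eop

\section{Behaviour at the critical probability}

In this section $p=p_c$ unless stated otherwise. By Lemmas \ref{crit} (2) and \ref{two} (3),
\begin{equation}\label{atpc}
a_n\ge c,\qquad\beta_n\le b_n\le1-\delta .
\end{equation}
Put $\kappa=\delta/(8J)$. By Lemma \ref{rsw} (1) we can fix $\varepsilon>0$ such that $\eta_n\ge1-\kappa/4$ whenever $a_{n-3},a_{n-2},a_{n-1}>1-\varepsilon$. Call such an $n\ge4$ {\it regular}. Lemma \ref{contact} and (\ref{grow}) give
\begin{equation}\label{reg}
t_n\ge\min\{(1+\kappa/2)t_{n-2},\ 1-\kappa\}\qquad\hbox{for regular }n.
\end{equation}

\begin{lemma}\label{scales}
\begin{description}
\item[{\rm(1)}] For type $0$, at least $cn-C$ of the indices $k\le n$ satisfy $a_k\le1-\varepsilon$.
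\item[{\rm(2)}] For type $1$ we have $\sup_na_n<1$.
\end{description}
\end{lemma}

\pf{Proof} (1) By Lemma \ref{neck} and (\ref{atpc}), $t_n^J\le1-\delta$, so $t_n<1-\kappa$. Thus (\ref{reg}) gives $t_n\ge(1+\kappa/2)t_{n-2}$ for regular $n$. For all $n\ge4$, Lemma \ref{contact} and (\ref{atpc}) give $t_n\ge ct_{n-2}$. Since $t_2>0$ and $t_n\le1$, at least $cn-C$ of the even indices up to $n$ are not regular. The claim follows.

(2) Take $n$ with $a_n>1-\varepsilon$. Let $m<n$ be the largest index with $a_m\le1-\varepsilon$, and put $m=0$ if there is none. We claim that
\begin{equation}\label{back}
b_k\le2\exp\bigl(-c\sqrt{n-k}\,\bigr)\qquad\hbox{for }m+4\le k<n .
\end{equation}
Put $u=\log(2/b_k)\ge\log2$. Lemma \ref{pinch} (1) gives $b_{k-1}\ge b_k/(2L^2)$. So by Lemma \ref{rsw} and (\ref{atpc}), $h_j(L,1)\ge e^{-Cu}$ for $j=k-1,k$.

Lengthwise crossings of the bottom row and of the left column of $j$-cells in $G_{j+1}$ must meet. Adding widthwise crossings of the two blocks $R(s)$ which contain them, we get
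$$t_{j+1}\ge h_j(L,1)^2\,h_j(L,2)^2 .$$
Consequently $t_k$, $t_{k+1}$ and $\beta_k$ are all at least $e^{-Cu}$.

Every index in $[k,n]$ is regular. By (\ref{reg}), $t_i\ge e^{-Cu}$ for $k\le i\le n$, and $t_i\ge1-\kappa$ for $k+C_1u\le i\le n$, with a suitable constant $C_1$. Now apply Lemma \ref{neck}. For $i<k+C_1u$ it gives $\beta_{i+1}\ge e^{-Cu}\beta_i$. For the remaining $i$ we have $t_i^J\ge1-\delta/8$. Then (\ref{grow}), with $\delta/2$ in place of $\kappa$, and the bound $\beta_{i+1}\le1-\delta$ give $\beta_{i+1}\ge(1+\delta/4)\beta_i$. Therefore
$$1\ge\beta_n\ge e^{-Cu^2}(1+\delta/4)^{n-k}.$$
So $n-k\le Cu^2$, which is (\ref{back}).

By (\ref{back}), $\sum_{m<k<n}b_k\le C$, uniformly in $m$ and $n$. Since $b_k\le1-\delta$, Lemma \ref{pinch} (3) gives
$$1-a_n\ge y_n\ge y_{m+1}\prod_{m<k<n}(1-b_k)^{4L^2}\ge c\,y_{m+1}.$$
If $m=0$, the right side is a positive constant. If $m\ge1$, then $H_{m+1}\subset H_m$ gives $y_{m+1}\ge h_m^*(2L,2)\ge g(\varepsilon)^{8L}$.
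\eop

\pf{Proof of Theorem \ref{t2} {\rm(1)} and {\rm(2)}} For types 0 and 1, Lemmas \ref{scales} and \ref{two} (1) give $\rho_{p_c}(r)\le Cr^{-c}$. This includes the bound in $G$. For type 2, the bound in $G$ follows from (\ref{corner}).

A connection from the origin to distance $r$ depends on at most $Cr^2$ edges. So in each of these cases the percolation probability at $p>p_c$ is at most $Cr^{-c}+Cr^2(p-p_c)$. Take $r=\lceil(p-p_c)^{-1/3}\rceil$.

For type 1 and $k,\ell\ge2$, Lemma \ref{rsw} (1) gives
$$g(a_n)^{4k}\le h_n(k,\ell)\le1-g(1-a_n)^{4\ell},$$
and $a_n$ is bounded away from $0$ and $1$. Hence both sides of (\ref{kum}) are true for $p\le p_c$. Both are false for $p>p_c$, because $x_n\to0$.
\eop

\pf{Proof of Theorem \ref{t2} {\rm(3)}} Let $T$ be the frame of size $L\ge10^5$, and put $m=\lfloor(L-2)/2\rfloor$. A left-right crossing of $G_{n+1}$ crosses the row of $L-2$ $n$-cells above the central hole, or the row below it. Each row contains $m$ consecutive $2\times1$ blocks, whose left-right crossings are independent. So for every $p$,
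$$x_{n+1}\ge1-b_{n+1}\ge\bigl(1-(1-x_n)^m\bigr)^2 .$$
If $x_n>2/m^2$, this gives $x_{n+1}>(1-e^{-2/m})^2>2/m^2$, and then $x_k$ cannot tend to $0$. By Lemma \ref{crit} (1), this does not happen for any $p>p_c$. By continuity,
\begin{equation}\label{small}
x_n(p_c)\le2/m^2\qquad\hbox{for all }n\ge1 .
\end{equation}

Now let $p=p_c$ and $z_n=1-h_n(4,2)$. A $4\times2$ block of level $n+1$ contains three disjoint blocks of level $n$ running along its whole length. These are a $4L\times1$ block at the top, another at the bottom, and a $4L\times2$ block in the middle. By Lemma \ref{rsw} (3) and (\ref{small}),
$$z_{n+1}\le(8Lx_n)^2\cdot4Lz_n\le\frac{1024\,L^3}{m^4}\,z_n\le\frac{z_n}2 .$$

The part of $S$ in $[-L^{n+1},L^{n+1}]\times[-L^n,L^n]$ is a $2L\times2$ block of level $n$. It fails to be crossed lengthwise with probability at most $2Lz_n$. Use this block for even $n$ and its rotation through a right angle for odd $n$. Almost surely all but finitely many of these blocks are crossed lengthwise, and crossings of consecutive ones meet. Hence $\theta_S(p_c)>0$.

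Finally, $h_n(3L,2)\to1$ while $h_n(3L,1)\le b_n\le1-\delta$. So (\ref{kum}) fails at $p_c$.
\eop

\section{Two critical probabilities in higher dimensions}

We prove Theorem \ref{t3}. Let $d\ge3$. For integers $K,M\ge3$, put $L=KM+1$ and
$$T=\bigl\{i\in\{0,\dots,L-1\}^d:\hbox{ at least $d-1$ coordinates of $i$ are multiples of }M\bigr\}.$$
This set is a grid of thin bars, and it has the geometric properties stated in the theorem. A two dimensional face of $G$ is a planar carpet lattice satisfying (T1) and (T2), so $p_c(G)<1$.

A bar of $G_1$ contains $2^{d-1}$ parallel lattice lines. Along the plane $\{x_3=\dots=x_d=0\}$, a bar of $S$ merges with its mirror images and contains $m=2\cdot3^{d-2}>2^{d-1}$ lines. We choose $p$ so that the thin bars break and the thick ones do not. Fix
$$1/m<\alpha_1<\alpha_2<2^{1-d},\qquad\gamma=\min\{\alpha_1,\ m\alpha_1-1\}>0,$$
and fix $K$ with $\gamma(K+1)\ge8$. Put $p_i=1-M^{-\alpha_i}$, so that $p_1<p_2$. In this section, constants do not depend on $M$.

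\begin{lemma}\label{high}
If $M$ is large enough, then $\theta_G(p_2)=0$ and $\theta_S(p_1)>0$.
\end{lemma}

\pf{Proof} Let $b_n$ be the $P_{p_2}$-probability that two given opposite faces of $G_n$ are connected in $G_n$. In the slab $\{L^n<x_1<ML^n\}$, the graph $G_{n+1}$ consists of $(K+1)^{d-1}$ disjoint rows of $M-1$ cells. Hence
$$b_1\le C\bigl(1-M^{-\alpha_22^{d-1}}\bigr)^{M-1},\qquad b_{n+1}\le Cb_n^{M-1}.$$
The first bound tends to $0$ as $M\to\infty$. So $b_n\to0$ for large $M$, and $\theta_G(p_2)\le d\inf_nb_n=0$.

Now let $p=p_1$. For $n\ge0$, let $D_n$ be the part of $S$ in $[0,L^n]^2\times[-L^n,L^n]^{d-2}$. We call its translates {\it $n$-boxes}. The box $D_{n+1}$ contains $D_n+L^n(i_1,i_2,0,\dots,0)$ whenever $0\le i_1,i_2<L$ and at least one of $i_1,i_2$ is a multiple of $M$. These $n$-boxes form $K+1$ disjoint rows in each of the first two coordinate directions. We call the rows {\it rails}, and we call a box common to two rails a {\it junction}. The first and last boxes of a rail are junctions.

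We make the following recursive definitions.
\begin{enumerate}
\item A rail of a $1$-box is {\it sound} if all edges of its junctions are open and its junctions are connected by open paths in the rail.
\item For $n\ge1$, an $n$-box is {\it good} if more than half of its rails in each direction are sound.
\item For $n\ge1$, a rail of an $(n+1)$-box is {\it sound} if all of its $L$ boxes are good.
\end{enumerate}
In a good box, two sound rails of different directions share a junction. Two good boxes of the same level which are adjacent in one of the first two directions contain sound rails that meet end to end, because two majorities intersect.

By induction, each good box therefore contains a connected open subgraph, its {\it spine}, with the following properties. The spine of a $1$-box contains the junctions of its sound rails. The spine of a larger box contains the spines of all boxes in its sound rails. The spines of adjacent good boxes meet.

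We next bound the probability that a rail of $D_1$ is not sound. Its cross-sections are connected graphs with $m$ vertices. Call a cross-section clean if all its edges are open. Suppose that all edges of the junctions are open, and that any $m+1$ consecutive cross-sections span fewer than $m$ closed edges. Then successive clean cross-sections are at distance at most $m$, and one of the $m$ straight lines between them is open. So the rail is sound. The probability of failure is thus at most
$$C(1-p)+CM(1-p)^m\le CM^{-\gamma}.$$

Let $z_n$ be the probability that $D_n$ is not good. Parallel rails are independent and $(K+1)/2\ge2$, so
$$z_1\le CM^{-\gamma(K+1)/2}\le CM^{-4},\qquad z_{n+1}\le2^{K+2}(Lz_n)^2 .$$
For large $M$ it follows that $z_{n+1}\le z_n/2$ for all $n$. Hence a.s., for all large $n$, the box $D_{n+1}$ is good and a rail containing $D_n$ is sound. The spines of the $D_n$ then increase to an infinite open connected set. Since $S$ is connected, $\theta_S(p_1)>0$.
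\eop

\pf{Proof of Theorem \ref{t3}} Lemma \ref{high} gives $p_c(S)\le p_1<p_2\le p_c(G)$.

For the last assertion, consider the $2^d$ $n$-cells around the point $L^n(1,L,\dots,L^{d-1})$. The $j$-th coordinate of the index of such a cell is $L^{j-1}-1$ or $L^{j-1}$. In base $L$, all its digits are $0$ or $L-1$, except possibly the digit of $L^{j-1}$. So at each position at most one of the $d$ digits fails to be a multiple of $M$, and all $2^d$ cells belong to $G$. Thus $G$ contains a translate of $S\cap[-L^n,L^n]^d$ for every $n$. The supremum in the theorem is therefore at least $\theta_S(p)>0$ for every $r$.
\eop

\begin{thebibliography}{99}
\bibitem{ACCFR} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces, {\it Comm. Math. Phys.} {\bf 92} (1983), 19--69.
\bibitem{ABMT} C. Alves, R. Baldasso, C. G. Moreira and A. Teixeira, Percolation on hierarchical lattices, arXiv:2606.11503.
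\bibitem{CC} J. T. Chayes and L. Chayes, Critical points and intermediate phases on wedges of $\Z^d$, {\it J. Phys. A} {\bf 19} (1986), 3033--3048.
\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation on $\Z^d$, arXiv:1502.03051.
\bibitem{G} G. Grimmett, {\it Percolation}, second edition, Springer, 1999.
\bibitem{HW} Y. Higuchi and X.-Y. Wu, Uniqueness of the critical probability for percolation in the two dimensional Sierpi\'nski carpet lattice, arXiv:math/0610583.
\bibitem{K} T. Kumagai, Percolation on pre-Sierpinski carpets, in {\it New Trends in Stochastic Analysis}, World Scientific, 1997, 288--304.
\bibitem{O} OpenAI, No percolation at criticality on quasi-transitive graphs, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{R} L. Russo, On the critical percolation probabilities, {\it Z. Wahrsch. Verw. Gebiete} {\bf 56} (1981), 229--237.
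\bibitem{Sh} M. Shinoda, Existence of phase transition of percolation on Sierpi\'nski carpet lattices, {\it J. Appl. Probab.} {\bf 39} (2002), 1--10.
\bibitem{T} M. Talagrand, On Russo's approximate zero-one law, {\it Ann. Probab.} {\bf 22} (1994), 1576--1587.
\end{thebibliography}

\end{document}
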